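\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remar}[theorem]{Remark}
\newenvironment{remark}{\begin{remar}\rm}{\end{remar}}
\newenvironment{proof}{\par\noindent Proof:\ \ }{\hfill$\Box$\par\medskip}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cc}{\mathfrak c}
\newcommand{\J}{\mathcal J}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}
\title{Hagendorf Chains and Lexicographic\\ Functional Equations
\footnote{2020 {\it Mathematics Subject Classification}: Primary 06A05,
Secondary 03E05.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We settle Hagendorf's problem in ZFC. There is a chain which is not well-ordered, is strictly indecomposable to the right, and embeds every strictly smaller chain in a proper initial segment. Such chains were known only under additional set-theoretic hypotheses. We obtain $2^{\cc}$ pairwise incomparable ones among the sets of reals, by solving a pair of functional equations in the lexicographic power $\Q^\N$. We also answer a question of Larson by showing that no such chain is $\sigma$-scattered.
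\end{abstract}

\section{Introduction}
We first fix the operations on {\bf chains}, that is, totally ordered sets. If chains $C_q$ are indexed by a chain $R$, their {\bf sum} $\sum_{q\in R}C_q$ is obtained by replacing each $q$ by $C_q$. When every $C_q$ equals $C$, this is the {\bf lexicographic product} $R\times C$. The {\bf lexicographic power} $\Q^\N$ is the set of all sequences of rationals, two sequences being compared at the first place where they differ. The reverse of $C$ is written $C^*$. Embeddings are strictly increasing maps, and $C\preceq C'$ means that $C$ embeds in $C'$; otherwise we say that $C'$ {\bf omits} $C$. A chain is {\bf scattered} if it omits $\Q$, {\bf $\sigma$-scattered} if it is a union of countably many scattered subchains, and {\bf real} if it embeds in $\R$. We put $\cc=2^{\aleph_0}$.

\smallskip\noindent
{\bf Hagendorf chains}: Consider the following properties of a chain $L$.
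\begin{itemize}
\item[(H1)] $L$ embeds in each of its non-empty final segments, and in none of its proper initial segments.
\item[(H2)] Every subchain of $L$ which omits $L$ embeds in a proper initial segment of $L$.
\end{itemize}
The first is called strict indecomposability to the right. Both hold for the ordinals $\omega^\gamma$. A {\bf Hagendorf chain} is a chain which satisfies (H1) and (H2) and is not well-ordered. By (H1), it has no last element.

In the 1970s Hagendorf asked whether such chains exist; see [S--W] for the history. Galvin showed that none is countable, and Larson [Lar] proved:
\begin{theorem}\label{larson}
No scattered chain is a Hagendorf chain.
\end{theorem}
Larson singled out the $\sigma$-scattered chains and the real chains as the cases of particular interest. Recently Schilhan and Weinert [S--W] obtained Hagendorf chains from Baumgartner's Axiom, and real ones from $\diamondsuit$ and from PFA. They also present an example of Ervin, the sum $C+C^*+C+C^*+\cdots$ for a minimal Countryman line $C$. Combining it with [C--E--M], they deduce that the nonexistence of Hagendorf chains has large cardinal strength. They leave open whether ZFC proves existence, which they call the main question, and also the $\sigma$-scattered case.

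We answer both questions. A related construction appears in the work of F.-V.~Kuhlmann, S.~Kuhlmann and Shelah [K--K--S] on equations such as $\Delta^\Gamma\simeq\Gamma$. They produce solutions by feeding an approximation back into the equation and taking the union of the stages, which works because every support already lies in one stage. They prove nonexistence by setting up infinitely many transfinite sequences, each of which can be prolonged beyond the length of the next. An iteration similar to theirs yields dense subchains $A_0,A_1$ of $\Q^\N$ such that, for $i=0,1$ and all countable dense $D\subseteq A_i$,
\[
\Q\times A_i\simeq A_i\,,\qquad A_i\setminus D\preceq A_{1-i}\,,
\qquad\mbox{but}\qquad A_i\not\preceq A_{1-i}\;.
\]
These can take the place of the Countryman lines in Ervin's sum.

Section~\ref{nonex} extends Theorem~\ref{larson} to $\sigma$-scattered chains (Theorem~\ref{sigma}). In Section~\ref{sol} we set up and solve the equations for $A_0$ and $A_1$. In Section~\ref{real} we study the embeddings between solutions and obtain real Hagendorf chains in ZFC (Theorem~\ref{main}).

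\section{Nonexistence of $\sigma$-scattered Hagendorf chains}\label{nonex}
This section is devoted to the following result.
\begin{theorem}\label{sigma}
No $\sigma$-scattered chain is a Hagendorf chain.
\end{theorem}

We use Hausdorff's theorem ([R, Chapter 5]): the non-empty scattered chains are generated from singletons by sums indexed by ordinals and by reversed ordinals. By induction along this generation, a scattered chain omitting a regular cardinal $\theta$ and its reverse has cardinality less than $\theta$. For uncountable regular $\theta$, the same then holds for $\sigma$-scattered chains.

Suppose for the rest of the section that $L$ is a $\sigma$-scattered Hagendorf chain, of cofinality $\kappa$. We shall define classes $\J_0\subseteq\J_1\subseteq\cdots$ of chains, and record for each the lengths at which its well-ordered and its reversed sums cease to embed in $L$. We then show that at every step one of the two lengths must drop. Such lengths also occur in the proof of Theorem~\ref{larson} given in [S--W, Section 2], and the proof of Lemma~\ref{structure}(b) below adapts an argument from there.

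Call a class $\J$ of chains {\bf closed} if
\begin{itemize}
\item all its members embed in $L$, it contains the singletons, and $L\notin\J$;
\item $C\preceq C'\in\J$ implies $C\in\J$;
\item a sum of members of $\J$ with scattered index chain belongs to $\J$ whenever it embeds in $L$.
\end{itemize}
Let $\J$ be closed. A subchain of $L$ is {\bf full} (for $\J$) if every member of $\J$ embeds in it. Let $\alpha=\alpha(\J)$ be the least ordinal such that $L$ omits some sum of members of $\J$ indexed by $\alpha$. Define $\beta=\beta(\J)$ in the same way for sums indexed by $\beta^*$. These ordinals exist because $L$ is a set. Put $\theta=\max\{\alpha,\beta\}$.

\begin{lemma}\label{basic}
{\rm (a)} Some proper initial segment of $L$ is full.\\
{\rm (b)} $\alpha$ and $\beta$ are infinite regular cardinals, and $\alpha>\kappa$. Any set of fewer than $\theta$ members of $\J$ has an upper bound in $\J$ under $\preceq$.\\
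{\rm (c)} If $P_1+P_2$ is full, then $P_1$ or $P_2$ is full.
\end{lemma}
\begin{proof}
Members of $\J$ omit $L$. By (H2) and (H1), each embeds in a bounded part of any non-empty final segment of $L$. By recursion, every sum of members indexed by an ordinal $\leq\kappa$ embeds in $L$, and so lies in $\J$. In particular, $\alpha>\kappa$ and $\beta\geq\omega$.

(a) Let $(l_i)_{i<\kappa}$ be cofinal in $L$. If (a) fails, choose $C_i\in\J$ omitted by $\{x: x\leq l_i\}$. Then $\sum_{i<\kappa}C_i$ lies in $\J$ but embeds in no proper initial segment, a contradiction.

(b) If $\alpha$ were not regular, a sum indexed by $\alpha$ could be cut into fewer than $\alpha$ blocks, each of length less than $\alpha$. The blocks would lie in $\J$, and so the whole sum would embed in $L$. The same applies to $\beta$. For an upper bound, take a well-ordered sum if $\theta=\alpha$ and a reversed one otherwise.

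(c) If $P_1$ omits $C_1\in\J$ and $P_2$ omits $C_2\in\J$, then $P_1+P_2$ omits $C_1+C_2\in\J$.
\end{proof}

Let $P$ be a full subchain. For $x,y\in P$, write $x\sim y$ if the closed interval of $P$ with these endpoints is not full. By Lemma~\ref{basic}(c), this is an equivalence relation with convex classes. Say that $P$ {\bf accommodates} a chain $R$ if it has pairwise disjoint full convex subsets whose natural order is isomorphic to $R$.

\begin{lemma}\label{structure}
Let $P$ be full.\\
{\rm (a)} The chain $P/{\sim}$ is $\sigma$-scattered and omits $\alpha$ and $\beta^*$.\\
{\rm (b)} No $\sim$-class is full.\\
{\rm (c)} $P$ accommodates $\Q$, and every $\sigma$-scattered chain which omits $\alpha$ and $\beta^*$.
\end{lemma}
\begin{proof}
(a) Choosing representatives embeds $P/{\sim}$ in $L$. If $(x_i)_{i<\alpha}$ were increasing and pairwise inequivalent, the intervals $[x_{2i},x_{2i+1}]$ would be disjoint and full. Then every sum of members of $\J$ indexed by $\alpha$ would embed in $L$, contrary to the definition of $\alpha$. The case of $\beta^*$ is symmetric.

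(b) Let $x\in P$ and $E=\{y\in P: y\geq x,\ y\sim x\}$. We show that $E$ is not full. The other half of the class is treated symmetrically, and Lemma~\ref{basic}(c) then gives (b).

We may assume that $E$ has no last element. Let $(x_i)_{i<\mu}$ be increasing and cofinal in $E$, with $\mu$ regular. Each $[x,x_i]$ omits a member of $\J$. If $\mu<\theta$, they all omit a single $C\in\J$, and so $E$ omits $C+1\in\J$. Suppose that $\mu\geq\theta$ and that $E$ is full. By Lemma~\ref{basic}(c), every non-empty final segment of $E$ is full. It embeds $C+1$ for each $C\in\J$, and hence embeds $C$ in a bounded part. As $\alpha\leq\mu$, every sum of members indexed by $\alpha$ embeds in $E$, a contradiction.

(c) By (a), there are fewer than $\theta$ classes. By (b) and Lemma~\ref{basic}(b), they all omit a single $C\in\J$. For $\gamma<\alpha$, the chain $\gamma\times C$ lies in $\J$ and therefore embeds in $P$. Each of the $\gamma$ copies of $C$ meets two classes, so it spans a full interval. Thus $P$ accommodates $\gamma$. Likewise it accommodates $\gamma^*$ for $\gamma<\beta$.

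All this applies again to each full convex subset of $P$. Splitting into three parts, keeping the middle one and repeating in the outer two, we see that $P$ accommodates $\Q$. By Hausdorff's theorem and induction, every full subchain accommodates every scattered chain omitting $\alpha$ and $\beta^*$.

Now let $R=\bigcup_{m\in\N}R_m$ omit $\alpha$ and $\beta^*$, with each $R_m$ scattered. We proceed as in Laver's treatment of $\sigma$-scattered chains [Lav]. Assign $P$ to $R$. At step $m$, suppose that a full convex set $P_V$ has been assigned to an unfinished convex piece $V$ of $R$. Partition $V$ into the singletons from $V\cap R_m$, which we declare finished, and the maximal convex subsets of $V$ disjoint from $R_m$. Any two pieces of the second kind are separated by a point of $R_m$, so the chain of pieces is scattered. It also embeds in $R$. Hence we can assign to the pieces disjoint full convex subsets of $P_V$, in the correct order. Every point of $R$ is finished after finitely many steps. The sets assigned to the finished singletons show that $P$ accommodates $R$.
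\end{proof}

Let $\J'$ be the class of chains which embed in $L$ and omit some member of $\J$.
\begin{lemma}\label{derived}
If $\J$ is closed, then so is $\J'$.
\end{lemma}
\begin{proof}
Only the condition on sums needs an argument. Let $P=\sum_{q\in R}P_q$ be a subchain of $L$ in which no $P_q$ is full for $\J$. If $P$ is full, it accommodates $\Q$. By Lemma~\ref{basic}(c), each full convex subset of $P$ meets at least three summands, and so contains a non-empty one. Therefore $\Q\preceq R$. So for scattered $R$ we have $P\in\J'$.
\end{proof}

\noindent
Proof of Theorem~\ref{sigma}:\ \
Let $\J_0$ be the class of scattered chains which embed in $L$. It is closed, by Theorem~\ref{larson}. Put $\J_{n+1}=\J_n'$. A subchain which is full for $\J_0$ contains a copy of $\Q$, so $\J_0\subseteq\J_1$. The passage from $\J$ to $\J'$ preserves inclusion, and therefore $\J_n\subseteq\J_{n+1}$ for all $n$. It follows that the sequences $\alpha(\J_n)$ and $\beta(\J_n)$ are non-increasing. Choose $n$ such that $\J_n$ and $\J_{n+1}$ have the same values $\alpha$ and $\beta$.

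Apply Lemma~\ref{structure}(a) and (b) to $\J_n$ with $P=L$. This gives $L=\sum_{q\in R}L_q$, where each $L_q$ lies in $\J_{n+1}$, and $R$ is $\sigma$-scattered and omits $\alpha$ and $\beta^*$. By Lemma~\ref{basic}(a), some proper initial segment of $L$ is full for $\J_{n+1}$. By Lemma~\ref{structure}(c), it accommodates $R$ with respect to $\J_{n+1}$. So it embeds $L$, contradicting (H1).
\hfill$\Box$\par\medskip

\begin{corollary}
A $\sigma$-scattered chain satisfying {\rm (H1)} and {\rm (H2)} is well-ordered.
\end{corollary}

\section{Solutions to the functional equations}\label{sol}
Some preparation on the lexicographic power $F=\Q^\N$ is needed. We write $x|m$ for the first $m$ entries of $x\in F$. For a finite sequence $s$ of rationals, the {\bf cylinder} $[s]$ consists of all $x\in F$ which begin with $s$. Cylinders are convex and have no endpoints, and every non-empty open interval contains one. They generate a Polish topology without isolated points, to which all topological terms refer. The chain $F$ is densely ordered and has a countable dense subset, so it is real.

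A {\bf shift} is a map $[s]\to[s']$ which replaces the initial part $s$ by $s'$ and keeps the remaining entries. Write $x\approx y$ if some shift sends $x$ to $y$. This is an equivalence relation whose classes are countable and dense. A union of classes is called {\bf invariant}.

\begin{remark}\label{invariant}
If $X\subseteq F$ is invariant, a shift $[s]\to[s']$ maps $X\cap[s]$ onto $X\cap[s']$. Hence $X\simeq X\cap[s]$ for every $s$, and $X\simeq\Q\times X$.
\end{remark}

Order the countable set $\bigcup_{n\geq1}(\Q^n\times\Q^n)$ first by $n$ and then lexicographically, and fix an embedding $e$ of it in $\Q\setminus\{0\}$. For $t,x\in F$ put
\[
f_t(x)=\bigl(e(t|1,x|1),\ e(t|2,x|2),\ e(t|3,x|3),\ \ldots\bigr)\;.
\]
Call a point of $F$ {\bf plain} if infinitely many of its entries are $0$. The plain points form an invariant comeager set.

\begin{lemma}\label{read}
Each $f_t$ is a continuous embedding of $F$ in itself, and none of its values is plain. If $f_t(x)\approx f_{t'}(x')$, then $t=t'$ and $x=x'$.
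\end{lemma}
\begin{proof}
If $x<y$, then $f_t(x)$ and $f_t(y)$ first differ at the same place as $x$ and $y$, and in the same direction. Continuity is clear, and no entry of $f_t(x)$ is $0$. Any final part of $f_t(x)$ determines arbitrarily long initial parts of $t$ and $x$.
\end{proof}

A {\bf word} is a composition
\[
w=\sigma_0\,f_{t_1}\,\sigma_1\cdots f_{t_n}\,\sigma_n\qquad(n\geq0)
\]
in which the $\sigma_k$ are shifts. It is continuous and strictly increasing on its domain, which is open. We call $t_1,\ldots,t_n$ the {\bf codes} of $w$, and $(\sigma_0,\ldots,\sigma_n)$ its {\bf shape}. There are countably many shapes. By Lemma~\ref{read}, the shape of $w$ and the value $w(x)$ together determine the codes and $x$.

A {\bf regular map} is a continuous, strictly increasing map from a dense $G_\delta$ subset of $F$ into $F$. There are $\cc$ regular maps. A regular map $H$ {\bf follows} a word $w$ on $[s]$ if $[s]\subseteq\dom w$ and $H=w$ on $[s]\cap\dom H$.

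\begin{lemma}\label{extend}
Suppose that $X\subseteq F$ meets every cylinder in an uncountable set, and let $h:X\to F$ be an embedding. Then there is a regular map $H$ which agrees with $h$ on $X\cap\dom H$. Moreover, if $H$ follows $w$ on $[s]$, then $h=w$ on all of $X\cap[s]$.
\end{lemma}
\begin{proof}
Let $U_m$ be the union of the cylinders on whose points from $X$ the map $x\mapsto h(x)|m$ is constant. This map has countably many fibers, each convex in $X$. A point which is neither first nor last in its fiber lies in $U_m$. So $G=\bigcap_mU_m$ contains all but countably many points of $X$, and $X\cap G$ is dense.

For $x\in G$, let $H(x)|m$ be the constant value taken near $x$. This defines a continuous map on $G$ which agrees with $h$ on $X\cap G$. Given $x<y$ in $G$, choose $a,b\in X$ with $x<a<b<y$. Then $H(x)\leq h(a)<h(b)\leq H(y)$. So $H$ is regular.

Suppose that $H$ follows $w$ on $[s]$. Let $x\in X\cap[s]$ and $m\in\N$. Choose a cylinder $V\subseteq[s]$ containing $x$ on which $y\mapsto w(y)|m$ is constant, and points $a<x<b$ in $V\cap X\cap G$. Then $w(a)<h(x)<w(b)$, so $h(x)|m=w(x)|m$.
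\end{proof}

The next proof uses three standard facts ([Ke, 21.6, 8.41, 19.1]). Analytic sets have the Baire property. A subset of $F^2$ with the Baire property whose sections are all meager is meager (Kuratowski--Ulam). If $E\subseteq F^2$ is meager, then every comeager subset of $F$ contains a Cantor set no two distinct points of which are $E$-related (Mycielski).

\begin{lemma}\label{cantor}
For every regular map $H$ there is a set $P\subseteq\dom H$ of $\cc$ plain points with the following property. If $H$ follows a word $w$ on no cylinder, then $H(x)=w(x)$ for at most one $x\in P$.
\end{lemma}
\begin{proof}
For a word $w$, let $K_w=\{x\in\dom H\cap\dom w:H(x)=w(x)\}$. If $K_w$ is not meager, it is dense in a cylinder contained in $\dom w$. By continuity, $H$ then follows $w$ on that cylinder.

Fix a shape. The Borel sets $K_w$ for the words of this shape are pairwise disjoint, since $H(x)$ determines the codes. So only countably many of them are non-meager. The union of all the sets $K_w\times K_w$ is analytic. Removing those for which $K_w$ is non-meager leaves an analytic set with meager sections, hence a meager set. Let $E$ be the union of these meager sets over all shapes. Apply Mycielski's theorem to $E$ and the set of plain points of $\dom H$.
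\end{proof}

We now choose the constants of our equations, by a diagonalization of the kind introduced by Dushnik and Miller [D--M].

\begin{lemma}\label{constants}
There are distinct points $t_D\in F$, one for each countable dense $D\subseteq F$, and pairwise disjoint uncountable sets $S_\xi$ $(\xi<\cc)$ of plain points, with the following properties. Put $S=\bigcup_\xi S_\xi$, and call a word {\bf admissible} if all its codes are among the $t_D$.\\
{\rm (a)} Distinct points of $S$ are not $\approx$-equivalent.\\
{\rm (b)} Let $H$ be a regular map which follows no admissible word on any cylinder, and let $\xi<\cc$. Then there is $x\in S_\xi\cap\dom H$ such that $H(x)\neq w(r)$ for all admissible $w$ and all $r\in S\cap\dom w$.
\end{lemma}
\begin{proof}
List the countable dense sets without repetition as $D_\nu$, and the pairs consisting of a regular map and an ordinal below $\cc$ as $(H_\nu,\xi_\nu)$, for $\nu<\cc$. At stage $\nu$ we choose $t_{D_\nu}$ and $x_\nu$, and declare countably many points forbidden for later stages.

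Let $t_{D_\nu}$ be any point which is not forbidden and differs from the earlier codes. Let $W_\nu$ be the set of words whose codes are among the $t_{D_\mu}$, $\mu\leq\nu$. Then $|W_\nu|<\cc$. We require $x_\nu$ to be plain, not forbidden, and inequivalent to all earlier $x_\mu$. Apart from plainness, this excludes fewer than $\cc$ points. If $H_\nu$ follows a word of $W_\nu$ on some cylinder, take any such $x_\nu$ and forbid nothing.

Otherwise take $x_\nu$ in the set $P$ given by Lemma~\ref{cantor} for $H_\nu$, subject to the further condition
\begin{equation}\label{avoid}
H_\nu(x_\nu)\neq w(x_\mu)\qquad\mbox{for all }w\in W_\nu\mbox{ and }\mu\leq\nu\;.
\end{equation}
Each pair $(w,\mu)$ excludes at most one point of $P$. For $\mu<\nu$ this is because $H_\nu$ is injective, and for $\mu=\nu$ it is the property of $P$. So the choice is possible. For each shape there is at most one representation $H_\nu(x_\nu)=w(r)$ with $w$ of that shape and $r\in F$. Forbid the codes of $w$ and the point $r$ in all these representations.

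Put $S_\xi=\{x_\nu:\xi_\nu=\xi\}$. Each $S_\xi$ has cardinality $\cc$, and (a) holds. For (b), let $(H,\xi)=(H_\nu,\xi_\nu)$ and $x=x_\nu$. The second case occurred at stage $\nu$. Suppose that $H(x)=w(r)$ with $w$ admissible and $r\in S$. Then $r$ and the codes of $w$ were forbidden at stage $\nu$, so none of them was chosen later. This contradicts (\ref{avoid}).
\end{proof}

For $X\subseteq F$, let $\Lambda(X)$ be the least invariant set containing
\[
\bigcup\,\{f_{t_D}(X\setminus D)\;:\;D\subseteq X\mbox{ countable and dense in }F\}\;.
\]
For $Z\subseteq\cc$, let $\Sigma(Z)$ be the least invariant set containing $\bigcup_{\xi\in Z}S_\xi$. Given disjoint non-empty $Z_0,Z_1\subseteq\cc$, our {\bf functional equations} are
\begin{equation}\label{eq}
A_0=\Sigma(Z_0)\cup\Lambda(A_1)\,,\qquad A_1=\Sigma(Z_1)\cup\Lambda(A_0)\;.
\end{equation}

\begin{theorem}\label{solution}
The equations {\rm (\ref{eq})} have a solution in which every point of $A_0\cup A_1$ has the form $w(r)$, with $w$ admissible and $r\in S$. For $i=0,1$, the set $A_i$ is invariant and meets every cylinder in an uncountable set. Moreover, $A_i\setminus D\preceq A_{1-i}$ for every countable dense $D\subseteq A_i$.
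\end{theorem}
\begin{proof}
The operator $\Lambda$ preserves inclusion. For $\nu<\omega_1$ define
\[
A_i^\nu=\Sigma(Z_i)\cup\Lambda\Bigl(\,\bigcup_{\mu<\nu}A_{1-i}^\mu\Bigr)\,,
\qquad\mbox{and put}\qquad A_i=\bigcup_{\nu<\omega_1}A_i^\nu\;.
\]
Clearly $A_i\subseteq\Sigma(Z_i)\cup\Lambda(A_{1-i})$. Conversely, a point of $\Lambda(A_{1-i})$ is equivalent to some $f_{t_D}(x)$, where $D\cup\{x\}$ is a countable subset of $A_{1-i}$ and $x\notin D$. This subset lies in a single $A_{1-i}^\nu$, so the point belongs to $A_i^{\nu+1}$. Thus (\ref{eq}) holds.

The representation $w(r)$ follows by induction on $\nu$. The set $A_i$ is invariant and uncountable, so it is uncountable in every cylinder by Remark~\ref{invariant}. Finally, $f_{t_D}$ embeds $A_i\setminus D$ in $A_{1-i}$.
\end{proof}

We refer to the pair just constructed as {\bf the solution} for $(Z_0,Z_1)$.

\begin{remark}\label{peel}
Membership in the solution can be read off from the equations. By Lemmas~\ref{read} and~\ref{constants}(a), a point equivalent to an element of $S_\xi$ lies in $A_i$ if and only if $\xi\in Z_i$. By Lemma~\ref{read}, if a point equivalent to $f_t(x)$ lies in $A_i$, then $t=t_D$ for some $D\subseteq A_{1-i}$, and $x\in A_{1-i}\setminus D$. Here $D$ is determined by $t$.
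\end{remark}

\section{Real Hagendorf chains}\label{real}
By Theorem~\ref{solution}, deleting a countable dense set from $A_0$ makes it embeddable in $A_1$. We must show that the deleted points cannot be put back.

\begin{proposition}\label{rigid}
Let $(A_0,A_1)$ and $(A_0',A_1')$ be the solutions for $(Z_0,Z_1)$ and $(Z_0',Z_1')$, and let $i,j\in\{0,1\}$.\\
{\rm (a)} If $A_i\preceq A_j'$, then $Z_i\subseteq Z_0'\cup Z_1'$.\\
{\rm (b)} If $A_i\preceq A_j$, then $i=j$, and every embedding of $A_i$ in itself agrees with a shift on some cylinder.
\end{proposition}
\begin{proof}
Let $h:A_i\to A_j'$ be an embedding, and let $H$ be the regular map of Lemma~\ref{extend}. If $\xi\in Z_i$ and $x\in S_\xi\cap\dom H$, then $H(x)=h(x)\in A_j'$. So $H(x)$ has the form $w(r)$ with $w$ admissible and $r\in S$. By Lemma~\ref{constants}(b), $H$ follows an admissible word
\[
w=\sigma_0\,f_{t_1}\,\sigma_1\cdots f_{t_n}\,\sigma_n
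\]
on some cylinder $[s]$. By Lemma~\ref{extend}, $w(x)=h(x)\in A_j'$ for {\it every} $x\in A_i\cap[s]$.

Let $k\in\{0,1\}$ be congruent to $j+n$ modulo $2$. Remove the factors of $w$ from the left, using invariance and Remark~\ref{peel}. We find that
\begin{equation}\label{inner}
\sigma_n(x)\in A_k'\qquad\mbox{for all }x\in A_i\cap[s]\;.
\end{equation}
If $n\geq1$, we also find that $t_n=t_D$ for a dense set $D\subseteq A_k'$, and
\begin{equation}\label{miss}
\sigma_n(x)\notin D\qquad\mbox{for all }x\in A_i\cap[s]\;.
\end{equation}
For each $\xi\in Z_i$, some $x\in A_i\cap[s]$ is equivalent to a point of $S_\xi$. By (\ref{inner}) and Remark~\ref{peel}, $\xi\in Z_k'$. Thus $Z_i\subseteq Z_k'$, which proves (a).

For (b), let the two solutions coincide. Since $Z_0$ and $Z_1$ are disjoint and non-empty, $k=i$. The shift $\sigma_n$ maps $A_i\cap[s]$ {\it onto} the intersection of $A_i$ with a cylinder. Every dense $D\subseteq A_i$ meets this convex subset of $A_i$, so (\ref{miss}) is impossible. Hence $n=0$ and $j=k=i$, and $h=\sigma_0$ on $A_i\cap[s]$.
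\end{proof}

The last step is the alternating sum of Ervin ([S--W, Section 3]). Where that argument distinguishes countable from uncountable subchains, ours asks whether the complement of a subchain is dense.

\begin{theorem}\label{main}
For every solution $(A_0,A_1)$ as above, the chain
\[
L=\N\times(A_0+A_1)=A_0+A_1+A_0+A_1+\cdots
\]
is a real Hagendorf chain of cardinality $\cc$. In particular, ZFC proves that Hagendorf chains exist.
\end{theorem}
\begin{proof}
The chain $L$ embeds in $\Q\times F\simeq F$, so it is real. It has cardinality $\cc$, as the sets $S_\xi$ do. It is not well-ordered, since $A_0$ is dense in $F$.

Every non-empty final segment of $L$ contains all but finitely many summands, and so embeds $L$. A proper initial segment meets only finitely many summands. If $L$ embedded in it, then a non-empty final segment of $L$ would be mapped into a single summand. Both $A_0$ and $A_1$ would embed in that summand, contrary to Proposition~\ref{rigid}(b). This proves (H1).

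For (H2), let $Y\subseteq L$. Consider a summand, identified with $A_i$, and let $Y'$ be its intersection with $Y$. Call the summand {\it thick} if $Y'$ contains $A_i\cap[s]$ for some $s$. In that case $A_i\preceq Y'$ by Remark~\ref{invariant}. If the summand is not thick, then $A_i\setminus Y'$ is dense in $F$ and so contains a countable dense set $D$. In that case
\[
Y'\subseteq A_i\setminus D\preceq A_{1-i}\;.
\]

If infinitely many copies of $A_0$ and infinitely many copies of $A_1$ are thick, then $L\preceq Y$. So if $Y$ omits $L$, there are $i$ and $m$ such that no copy of $A_i$ after the first $m$ summands is thick. Then $Y$ meets each later summand in a chain which embeds in $A_{1-i}$. The part of $Y$ after the first $m$ summands therefore embeds in
\[
\N\times A_{1-i}\;\preceq\;\Q\times A_{1-i}\;\simeq\;A_{1-i}\;.
\]
Hence $Y$ embeds in the first $m+2$ summands of $L$.
\end{proof}

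\begin{corollary}\label{many}
There are $2^{\cc}$ real Hagendorf chains, none of which embeds in another.
\end{corollary}
\begin{proof}
For non-empty $Z\subseteq\cc$, put $Z_0=\{2\xi:\xi\in Z\}$ and $Z_1=\{2\xi+1:\xi\in Z\}$. Let $L_Z$ be the chain of Theorem~\ref{main} built from the solution for $(Z_0,Z_1)$.

Suppose that $L_Z\preceq L_{Z'}$. The first summand $A_0$ of $L_Z$ is uncountable, so two of its points are sent into the same summand of $L_{Z'}$. So is the interval between them, which contains a copy of $A_0$. Proposition~\ref{rigid}(a) gives $Z\subseteq Z'$. Now let $Z$ range over a family of $2^{\cc}$ subsets of $\cc$ none of which contains another.
\end{proof}

This number is the largest possible, since $\R$ has only $2^{\cc}$ subsets.

One natural question remains: {\it does ZFC prove that there is a Hagendorf chain of cardinality $\aleph_1$?} There is one under the continuum hypothesis, by Theorem~\ref{main}, and under ${\rm MA}_{\aleph_1}$, by [S--W]. It cannot be $\sigma$-scattered, by Theorem~\ref{sigma}. Nor can it always be taken to be real, because under Baumgartner's Axiom no real chain of cardinality $\aleph_1$ satisfies (H1) ([S--W, Section 3]).

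\bigskip\noindent
{\bf References}
{\small
\begin{list}{}{\setlength{\labelwidth}{6em}\setlength{\labelsep}{0em}%
\setlength{\leftmargin}{6em}\setlength{\itemsep}{0pt}}
\item[{[C--E--M]}\hfill] Cummings, J.\ -- Eisworth, T.\ -- Moore, J.~T.: On minimal non-$\sigma$-scattered linear orders, Adv.\ Math.\ {\bf 441} (2024), 109540
\item[{[D--M]}\hfill] Dushnik, B.\ -- Miller, E.~W.: Concerning similarity transformations of linearly ordered sets, Bull.\ Amer.\ Math.\ Soc.\ {\bf 46} (1940), 322--326
\item[{[Ke]}\hfill] Kechris, A.~S.: Classical Descriptive Set Theory, Springer, New York (1995)
\item[{[K--K--S]}\hfill] Kuhlmann, F.-V.\ -- Kuhlmann, S.\ -- Shelah, S.: Functional equations for lexicographic products, arXiv preprint (2001), no.\ 615 in Shelah's list of publications
\item[{[Lar]}\hfill] Larson, J.~A.: A solution to a scattered order type problem of Hagendorf, Pacific J.\ Math.\ {\bf 74} (1978), 373--379
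\item[{[Lav]}\hfill] Laver, R.: On Fra\"\i ss\'e's order type conjecture, Ann.\ of Math.\ {\bf 93} (1971), 89--111
\item[{[R]}\hfill] Rosenstein, J.~G.: Linear Orderings, Academic Press, New York (1982)
\item[{[S--W]}\hfill] Schilhan, J.\ -- Weinert, T.: Hagendorf orders, arXiv:2609.39487 (2026)
\end{list}}
\end{document}
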